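\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\tZ}{\widetilde{\cal Z}}
\newcommand{\C}{{\cal C}}
\newcommand{\Lad}{{\cal L}}
\newcommand{\W}{{\cal W}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}
\title{Free Energy Bounds for Spin Models on Hyperbolic Lattice Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the free energy per site of spin models on hyperbolic lattices with free boundary to that on flat lattices. Serina, Genzor, Lee, and Gendiar conjectured from numerical data that the square lattice has the lowest free energy among the regular $(p,q)$ lattices with $p,q\ge4$. We prove this at every temperature for the Potts, clock, and O($n$) models, and for every other ferromagnet with spins in a compact group. The proof gives an explicit gap, which is exact for the Potts and clock models at zero temperature. It rests on a norm inequality for the corner transfer matrix, which also holds on irregular lattices of nonpositive curvature. We then treat the remaining geometries $(3,q)$ and $(p,3)$, and show that the triangular lattice is the unique minimizer for the Potts and clock models among all infinite regular lattices. On the $(p,4)$ lattices the comparison extends to quantum spin models and their ground states. Finally, we derive the observed asymptotic relation between the free energy and the radius of curvature, together with its amplitude.
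\end{abstract}

\maketitle

\section{Introduction}

Spin systems on negatively curved surfaces connect statistical mechanics with holography, tensor networks, and experiments on synthetic lattices~\cite{Kollar}. The standard examples are the $(p,q)$ lattices, in which $q$ regular $p$-gons meet at each site. They are flat if $(p-2)(q-2)=4$ and hyperbolic if $(p-2)(q-2)>4$. The boundary of a hyperbolic lattice holds a finite fraction of its sites, so it contributes to the free energy per site even in the thermodynamic limit.

Baxter's corner transfer matrices~\cite{Baxter} and their numerical renormalization~\cite{NO} were adapted to hyperbolic lattices in Ref.~\cite{Ueda}. With this method Serina \emph{et al.}~\cite{Serina} computed the free energy of the $M$-state Potts and clock models for $M\le7$. They conjectured that, among all lattices with $p,q\ge4$, it is minimized only by the square lattice, at every temperature and for every spin model. They asked the same question for quantum ground states, and they left the lattices with $p=3$ or $q=3$ open. Later work has reviewed the numerical evidence~\cite{Review}, evaluated the zero-temperature limit for $q=4$~\cite{Mosko}, and studied bulk series~\cite{BPR} and boundary conditions~\cite{Dey}. Bulk ground-state energies on $(p,4)$ lattices were estimated variationally in Ref.~\cite{DG}. Bounds on hyperbolic Ising partition functions, obtained by removing sites layer by layer, appear in Ref.~\cite{QEJ}. We know of no proof of the conjecture, even for the Ising model.

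Counting bonds settles the question at very low and very high temperatures. The difficulty lies in between, where the interior of a lattice with large $q$ can order while the square lattice is still disordered. For general $M$, neither free energy is known in closed form.

In this work we compare the two partition functions directly. For all ferromagnets and all hyperbolic lattices with $p,q\ge4$, we prove
\begin{equation}
\F_{(p,q)}-\F_{(4,4)}\ \ge\ (1-\rho_{p,q})\,\Delta\ >\ 0 .
\label{main}
\end{equation}
Here $\Delta$ is the free energy per site of the linear chain minus that of the square lattice, and
\begin{equation}
\rho_{p,q}=\frac{q-2}{2}\left[1-\sqrt{1-\frac{4}{(p-2)(q-2)}}\,\right],
\label{rho}
\end{equation}
which is at most $(3-\sqrt3)/2\approx0.634$ on these lattices.

Several of the tools are borrowed. Doubling a system by reflection underlies the chessboard estimates~\cite{FILS} and the graph norms built from finite reflection groups~\cite{CL}. Exchanging the two transfer directions to get an upper bound was used by Calkin and Wilf~\cite{CW}. Our recurrence relation adapts those of Refs.~\cite{Ueda,Serina}. The closest comparison theorem that we know bounds the partition function of a ferromagnet on a covering graph by that on the base graph~\cite{Ruozzi}. It does not apply here, since a $(p,q)$ lattice with $q>4$ cannot cover the square lattice. The new step is a bound on the Schatten 4-norm of a curved corner in terms of the flat free energy.

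The paper is organized as follows. Section~II defines the models and derives the recurrence relation. Section~III bounds the partition function, first on the square lattice, then for $p,q\ge4$, and then for $p=3$ or $q=3$. Section~IV draws the consequences for the free energy, the ground-state energy, and the curvature. Section~V lists what remains open.

\section{Model and Method}

By a lattice we mean a locally finite, edge-to-edge tiling of the plane by polygons. We call it \emph{nonpositively curved} if every polygon has at least four sides and every site has at least four neighbors. Regularity is not required.

\subsection{The Lattice Model}

A \emph{patch} $G$ is a finite union of polygons that forms a disk. It has $N$ sites, $N_p$ polygons, and $N_b=N+N_p-1$ bonds, of which $N_\partial$ lie on its boundary. The spins take values in a compact group $\Gamma$. The boundary is free, and
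\begin{equation}
{\cal H}=\sum_{\langle ij\rangle}U(\sigma_i^{-1}\sigma_j).
\end{equation}
We assume that $U$ is continuous and nonconstant, that $U(g)=U(g^{-1})$, and that $\int U\,dg\le0$, where $dg$ is the normalized Haar measure. The last condition only restricts the zero of energy.

The model is \emph{ferromagnetic} if $-U$ is a positive definite function. The Potts model, $-U=\delta_{g,0}$, and the clock model, $-U=\cos(2\pi g/M)$, are ferromagnets on $\Gamma=\mathbb Z_M$. The O($n$) model is a ferromagnet on $\Gamma={\rm SO}(n)$, with $-U={\bf e}\cdot g{\bf e}$ for a unit vector $\bf e$.

Let $z=\int e^{-U/T}dg$ and $K=e^{-U/T}/z$. Jensen's inequality gives $z>1$. The partition function is $\Z=z^{N_b}\tZ$, where
\begin{equation}
\tZ(G)=\int\prod_{\langle ij\rangle}K(\sigma_i^{-1}\sigma_j)\prod_i d\sigma_i ,
\end{equation}
and the free energy per site is $\F(G)=-(T/N)\ln\Z$. Normalizing the measure shifts all free energies of an $M$-state model by the same constant.

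The chain has the free energy $\F_0=-T\ln z$. Let $\kappa$ be the thermodynamic limit of $\tZ^{1/N}$ on the square lattice. Then
\begin{equation}
\F_{(4,4)}=-T\ln(z^2\kappa),\qquad \Delta=T\ln(z\kappa).
\end{equation}
On a hyperbolic lattice, $\F_{(p,q)}$ denotes any limit point of $\F(G)$ along a sequence of patches with $N\to\infty$.

\subsection{Tensor Representation}

We use networks of the following type. Each edge of the lattice carries a copy of a real Hilbert space $\mathfrak h$ with a fixed unit vector $u$. Each polygon carries a tensor $\W$ in the product of the spaces on its edges. The polygons in a finite set $A$ are \emph{active}. All others carry $u\otimes\dots\otimes u$, so they just close the adjacent edges with $u$.

The contraction of the whole network is denoted by $\Xi(A)$. Contracting only the inner edges of a region $R$ leaves a vector on its boundary, in which all but finitely many factors equal $u$. We write $n(R)$ for the number of active polygons in $R$.

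For the spin model we take
\begin{equation}
\mathfrak h=L^2(\Gamma,K\,dg),\quad u=1,\quad \W=\delta(g_1g_2\cdots g_p).
\label{net}
\end{equation}
The bond variables $g_i$ are oriented around the polygon, and reversing a bond inverts its variable. On a disk, they have the form $\sigma_i^{-1}\sigma_j$ exactly when the product around every polygon is the identity. Hence $\Xi(A)=\tZ(G)$ if $A$ is the set of polygons of $G$. For a finite group, $\delta$ is $|\Gamma|$ times the indicator of the identity. Continuous groups are handled at the end of Sec.~III\,B.

A \emph{ladder} is a row of polygons, each of which has two disjoint edges called rungs. Consecutive polygons share a rung, and the two end rungs are closed with $u$. The other edges form the two sides of the ladder. Contracting the rungs gives an operator $\Lad$ from one side to the other. If some polygons are inactive, $\|\Lad\|$ is the product of the norms of the maximal runs of active polygons.

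\subsection{Recurrence Relations}

Consider a nonpositively curved lattice. The \emph{angle} $\theta$ of a region at a boundary site is the number of its polygon corners at that site. For a finite disk, Euler's formula gives the Gauss--Bonnet identity~\cite{LS}
\begin{equation}
\sum_{\rm boundary}(2-\theta)=4+\sum_{v}(q_v-4)+\sum_f(p_f-4)\ge4 ,
\label{GB}
\end{equation}
where $q_v$ are the coordination numbers of the inner sites and $p_f$ are the polygon sizes. Thus every finite disk has at least four boundary sites of angle one.

A \emph{wedge} $W$ is an infinite region bounded by two simple rays that have only their starting site, the apex, in common. We require $\theta\ge2$ at all its boundary sites except possibly the apex. Its contraction is the corner transfer matrix $\C_W$, an operator from one side to the other.

Call one side the base, $b=(v_0,v_1,\dots)$, and the other side $a$. Let $e$ be the edge $v_0v_1$ and $f_1$ the polygon of $W$ on $e$. We decompose $W$ in two steps.

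(i) Start a ray $\ell=(w_0,w_1,\dots)$ at $w_0=v_0$ along the other edge of $f_1$. Continue it so that at each site exactly two corners lie on the side facing $b$. At least two corners then lie on the other side.

The ray follows $a$ for a number of steps, possibly zero or infinite, and then enters the interior of $W$. After that it meets neither itself nor the boundary of $W$. Indeed, a first meeting would enclose a disk whose only possible sites of angle one are the entry site, the meeting site, and $v_0$, contrary to Eq.~\eqref{GB}. Hence $\ell$ cuts off a wedge $S$, possibly empty, between $a$ and $\ell$.

(ii) From the rest of $W$ we remove, one at a time, the polygons $f_1,f_2,\dots$ on the successive edges of $\ell$. We claim that before $f_i$ is removed, the region is bounded by a simple path, its only sites of angle one are $w_{i-1}$ and possibly $v_1$, and both boundary neighbors of $w_{i-1}$ have $\theta\ge2$. This holds for $i=1$.

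Given the claim for $i$, the polygon $f_i$ meets the boundary only in its two edges at $w_{i-1}$. Any further contact would cut off a finite disk bounded by an arc of $f_i$ and an arc of the boundary. Only the two ends of these arcs and $v_1$ could have angle one in that disk, again contrary to Eq.~\eqref{GB}. Removing $f_i$ therefore lowers the angles at the two neighbors of $w_{i-1}$ by one. It also exposes at least one new site, and each new site has angle $q_v-1\ge3$. The site $w_i$ now has angle one, and its boundary neighbors are $w_{i+1}$ and a new site. This gives the claim for $i+1$.

The $f_i$ thus form a semi-infinite ladder with first rung $e$ and sides $\ell$ and $\ell'$. Each site of $\ell'$ other than $v_1$ has lost at most two corners. Hence the remaining region $W'$, between $\ell'$ and $(v_1,v_2,\dots)$, is a wedge.

Let ${\cal T}$ be the contraction of this ladder with $e$ left open, viewed as an operator from $\ell$ to $e\cup\ell'$. We have obtained
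\begin{equation}
\C_W=(1_e\otimes\C_{W'})\,{\cal T}\,(1\otimes\C_S),
\label{rec}
\end{equation}
where the last identity acts on the common part of $a$ and $\ell$. If $S$ is empty, the last factor is omitted.

\section{Free energy calculation}

We need one elementary fact. Let $X$ be a symmetric kernel with $0\le X(x,y)\le c\,v(x)v(y)$ for a unit vector $v$. For odd $m$ we have $\|X\|^{m+1}\le\Tr X^{m+1}\le c\langle v,X^mv\rangle$. Hence, along odd $m$,
\begin{equation}
\|X\|=\lim_{m\to\infty}\langle v,X^mv\rangle^{1/m}.
\label{PF}
\end{equation}

\subsection{Free energy on the (4,4) lattice}

Let ${\cal K}$ be the operator on $L^2(\Gamma,dg)$ with kernel $K(\sigma^{-1}\sigma')$. It is symmetric and has norm one. For a ferromagnet $K$ is positive definite, so $0\le{\cal K}\le1$.

Consider a column of $m$ bonds. Let $D$ be the product of their weights $K$, so that $\sqrt D$ is a unit vector in $L^2(\Gamma^{m+1})$. The column transfer matrix is
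\begin{equation}
X_m=\sqrt D\,{\cal K}^{\otimes(m+1)}\sqrt D .
\end{equation}
For a rectangle of $n\times m$ squares, the Cauchy--Schwarz inequality gives
\begin{equation}
\tZ_{n\times m}=\langle\sqrt D,X_m^n\sqrt D\rangle\le\|X_m^n\sqrt D\|=\tZ_{2n\times m}^{1/2}.
\label{double}
\end{equation}
The same holds in the other direction. Doubling both sides repeatedly and using Eq.~\eqref{PF}, we get
\begin{equation}
\tZ_{n\times m}\le\kappa^{nm},\qquad \|X_m\|\le\kappa^m .
\label{rect}
\end{equation}
In particular $\kappa\ge\tZ_{1\times1}=\Tr{\cal K}^4\ge1$, and so $\Delta>0$.

\medskip
\noindent{\bf Lemma 1.} \emph{In the network \eqref{net}, a ladder of $n$ active polygons satisfies $\|\Lad\|\le\kappa^n$ if the model is ferromagnetic or if all the polygons are quadrilaterals.}

\smallskip
\noindent\emph{Proof.} The side variables and the first rung determine all other rungs. Hence $\Lad$ has a bounded nonnegative kernel, and Eq.~\eqref{PF} applies to $\Lad^*\Lad$ with $v=1$.

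The number $\langle1,(\Lad^*\Lad)^m1\rangle$ is $\tZ$ for a stack of $2m$ alternately mirrored copies of the ladder. This stack is an $n\times2m$ rectangle in which the $j$th horizontal bond between columns $i-1$ and $i$ is replaced by a path of $k_{ij}\ge1$ bonds. Integrating out the inner spins of these paths gives
\begin{equation}
\begin{split}
\langle1,(\Lad^*\Lad)^m1\rangle&=\langle\sqrt D,Y_1\cdots Y_n\sqrt D\rangle,\\
Y_i&=\sqrt D\,\Big(\bigotimes_j{\cal K}^{k_{ij}}\Big)\sqrt D .
\end{split}
\end{equation}
For quadrilaterals, $Y_i=X_{2m}$. For a ferromagnet, $0\le{\cal K}^k\le{\cal K}$ gives $0\le Y_i\le X_{2m}$. In both cases $\|Y_i\|\le\kappa^{2m}$ by Eq.~\eqref{rect}. Hence $\langle1,(\Lad^*\Lad)^m1\rangle\le\kappa^{2mn}$, and we let $m\to\infty$. $\square$

\subsection{Free energy on $(p,q)$ lattices with $p,q\ge4$}

We write $\|\C\|_4=[\Tr(\C^*\C)^2]^{1/4}$, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The next statement holds for arbitrary real tensors.

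\medskip
\noindent{\bf Lemma 2.} \emph{Consider a network on a nonpositively curved lattice. Suppose that every ladder formed from $n\le2|A|$ active tensors or their mirror images has norm at most $\kappa^n$. Then every wedge satisfies}
\begin{equation}
\|\C_W\|_4\le\kappa^{n(W)},
\label{S4}
\end{equation}
\emph{and $|\Xi(A)|\le\kappa^{|A|}$.}

\smallskip
\noindent\emph{Proof.} Put $E=1\otimes\C_S$ and $\Phi(Y)={\cal T}^*(1_e\otimes Y){\cal T}$. Equation~\eqref{rec} gives
\begin{equation}
\C_W^*\C_W=E^*\,\Phi(\C_{W'}^*\C_{W'})\,E .
\end{equation}
In components,
\begin{equation}
\Phi(Y)_{xx'}=\sum_{y,y'}\Big(\sum_\alpha{\cal T}_{\alpha y,x}{\cal T}_{\alpha y',x'}\Big)Y_{yy'},
\end{equation}
where $\alpha$ labels a basis on $e$. The bracket is the ladder obtained by gluing ${\cal T}$ to its mirror image along $e$. If ${\cal T}$ has $k$ active polygons, this ladder has $2k$, so $\|\Phi(Y)\|_2\le\kappa^{2k}\|Y\|_2$. Since $\|E\|\le\|\C_S\|_4$, we conclude that
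\begin{equation}
\|\C_W\|_4\le\kappa^{k}\,\|\C_S\|_4\,\|\C_{W'}\|_4 ,
\label{step}
\end{equation}
where $n(W)=k+n(S)+n(W')$.

If $n(W)=0$, then $\C_W$ has rank one and norm one. Equation~\eqref{S4} therefore follows from Eq.~\eqref{step} once we show that the recursion terminates.

Consider chains of edge-adjacent polygons in $W$ that lead from a boundary edge to an active polygon. Let $d$ be their least length. Among the shortest chains, choose one whose starting edge is nearest to the apex along its side, say at position $j$. Take that side as the base. This is allowed because $\|\C^*\|_4=\|\C\|_4$.

We use induction on $(n,d,j)$ in lexicographic order. Let $R$ be $S$ or $W'$, and suppose that $n(R)=n(W)$. If the chosen chain contains a polygon outside $R$, its part after the last entry into $R$ shows that $d$ decreases. Otherwise the chain lies in $R$. Then $R=W'$, because $S$ has no edge on the base, and the starting edge has position $j-1$ in $W'$. So the triple decreases in all cases, which proves Eq.~\eqref{S4}.

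Finally, draw four rays from one site along distinct edges, each with at least two corners on both sides at every later site. By Eq.~\eqref{GB} they are simple and do not meet again, so they cut the plane into four wedges. H\"older's inequality for Schatten norms gives
\begin{equation}
|\Xi(A)|=|\Tr\C_1\C_2\C_3\C_4|\le\prod_{i=1}^4\|\C_i\|_4\le\kappa^{|A|}.\quad\square
\end{equation}

For a finite group, Lemmas 1 and 2 together give
\begin{equation}
\tZ(G)\le\kappa^{N_p}.
\label{key}
\end{equation}

For a continuous group, replace $\delta$ in Eq.~\eqref{net} by a continuous, even, conjugation-invariant probability density $\eta$ concentrated near the identity. In a ladder, the products around the polygons can serve as integration variables in place of all rungs but one. In a patch, they can replace the bonds outside a spanning tree. Since $K$ is continuous, the ladder kernels converge uniformly as $\eta\to\delta$, and $\Xi(A)\to\tZ(G)$. The hypothesis of Lemma~2 involves only finitely many ladders, so it holds with $\kappa+o(1)$ in place of $\kappa$. Equation~\eqref{key} follows in the limit.

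\subsection{Free energy on $(3,q)$ and $(p,3)$ lattices}

A row of triangles does not stay straight when it is mirrored in a rung, so we need a different recursion. By a \emph{strip} we mean triangles glued as in a row of the flat triangular lattice. It defines an operator between its two sides in the same way as a ladder.

\medskip
\noindent{\bf Lemma 3.} \emph{Consider a network on the $(3,q)$ lattice with $q\ge7$. Suppose that (i) every strip of $n$ active triangles has norm at most $\tau^n$, and (ii) $|\W(x,y,w)|\le\tau$ for active triangles and all unit vectors $x,y,w$. Then $|\Xi(A)|\le\tau^{|A|}$.}

\smallskip
\noindent\emph{Proof.} For a triangulated disk the Gauss--Bonnet identity gives $\sum_{\rm boundary}(3-\theta)\ge6$. Call a path straight if it has at least three corners on each side at every inner site. Straight paths are then simple, and two of them that separate never meet again. The two sides of an infinite strip are straight. They are also disjoint, since otherwise they would enclose, together with a rung, a disk with $\sum(3-\theta)\le5$.

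We use half-planes $H$ with one marked boundary edge. Their angles must satisfy $4\le\theta\le q-3$, except that $\theta=3$ is allowed at the ends of the marked edge. Let $\psi_H$ be the boundary vector of $H$. We show that $\|\psi_H\|\le\tau^{n(H)}$, which is clear if $n(H)=0$.

Lay an infinite strip in $H$ so that one of its sides contains the marked edge. Beyond the strip lies a half-plane $H'$ with all angles $q-3$, in which we mark any edge. In each direction, the near side of the strip leaves the boundary of $H$ at the first site with $\theta\ge4$. This opens a gap of angle $\theta-3$. If that angle exceeds one, then $q\ge8$, and we subdivide the gap by straight rays with angles $4$ and $q-4$.

The gaps thus consist of wedges $W$ with apex angle one and all other angles in $[4,q-3]$. The vector $\psi_H$ is obtained by applying first the strip and then these wedges to $\psi_{H'}$. If the strip has $k$ active triangles, (i) gives
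\begin{equation}
\|\psi_H\|\le\tau^k\,\|\psi_{H'}\|\prod_W\|\C_W\| .
\label{tri1}
\end{equation}

Removing the apex triangle from $W$ leaves a half-plane $H_W$ of the allowed type, with the exposed edge marked. Take vectors $\phi=\sum_r x_r\otimes|r\rangle$ and $\chi=\sum_s y_s\otimes|s\rangle$ on the two sides of $W$. Here $x_r$ and $y_s$ belong to the first edges, and $|r\rangle$, $|s\rangle$ are orthonormal bases on the remaining edges. Contracting $\phi$ and $\chi$ with an active apex triangle gives a vector on the boundary of $H_W$. By (ii), its squared norm is
\begin{equation}
\sum_{r,s}\|\W(x_r,y_s,\cdot)\|^2\le\tau^2\|\phi\|^2\|\chi\|^2 .
\end{equation}
Hence $\|\C_W\|\le\tau\|\psi_{H_W}\|$. The factor $\tau$ is absent if the apex triangle is inactive.

Together with Eq.~\eqref{tri1}, this gives the claim by induction on $(n,d,j)$, where $j$ is now measured along the boundary from the marked edge. Indeed, suppose that $H'$ or some $H_W$ contains all the active triangles of $H$. If the chosen shortest chain is not contained in that region, $d$ decreases. Otherwise the region is an $H_W$, and the starting edge is closer to the new marked edge.

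Finally, one infinite strip splits the lattice into two allowed half-planes, and $\Xi(A)$ is the matrix element of the strip between their boundary vectors. $\square$

\medskip
We apply Lemma~3 to the Potts and clock models, for which all Fourier coefficients $\hat K(k)$ are positive and $\hat K(0)=1$. There are two networks.

(a) For spins on the $(3,q)$ lattice we use Eq.~\eqref{net}.

(b) For spins on the $(p,3)$ lattice we use the Fourier expansion $\tZ=\sum\prod_e\hat K(k_e)$, where the sum runs over conserved $\mathbb Z_M$ currents. The sites become the triangles of the dual $(3,p)$ lattice. We take $\mathfrak h=\ell^2(\mathbb Z_M,\hat K)$, $u=\delta_{k,0}$, and $\W=\delta_{k_1+k_2+k_3,0}$. Then $\Xi(A)$ is $\tZ$ for the graph induced on the sites in $A$. All terms of the expansion are nonnegative, so adding bonds never decreases $\tZ$.

In each case let $\tau$ be the thermodynamic limit of $\Xi(A)^{1/|A|}$ on the flat lattice. Thus
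\begin{equation}
\F_{(3,6)}=-T\ln(z^3\tau_a^2),\quad \F_{(6,3)}=-T\ln(z^{3/2}\tau_b).
\label{flat}
\end{equation}

We first verify (i). For disjoint sets of triangles,
\begin{equation}
\Xi(A\cup A')\ge\Xi(A)\,\Xi(A').
\label{super}
\end{equation}
In case (b) this follows by deleting the bonds between $A$ and $A'$. In case (a) it is Ginibre's inequality~\cite{Ginibre}: in a ferromagnet on a finite Abelian group, real positive definite functions are nonnegatively correlated. We apply it to the weight $\prod_eK(g_e)$ and to the products of the $\delta$ functions over $A$ and over $A'$.

Let $\Lad_n$ be the strip of $n$ active triangles, and let $\Xi_{n,m}$ be the contraction of a stack of $2m$ alternately mirrored copies. Then $\Xi_{n,m}^{1/2m}\to\|\Lad_n\|$ along odd $m$. In case (a) this is Eq.~\eqref{PF}. In case (b), $\Tr(\Lad_n^*\Lad_n)^m$ is $\tZ$ for the stack closed into a tube by at most $n$ extra bonds, so
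\begin{equation}
\Xi_{n,m}\le\|\Lad_n\|^{2m}\le\Tr(\Lad_n^*\Lad_n)^m\le(\max K)^n\,\Xi_{n,m}.
\end{equation}
A stack of width $kn$ consists of $k$ stacks of width $n$, some of which may have $\Lad_n$ and $\Lad_n^*$ exchanged. Equation~\eqref{super} therefore gives $\|\Lad_n\|\le\|\Lad_{kn}\|^{1/k}$. The right side tends to $\tau^n$ as $k\to\infty$, which proves (i).

Next we verify (ii). Since $\W\ge0$, it suffices by continuity to bound the operator $P=\W(\cdot,\cdot,w)$ for unit vectors $w$ with strictly positive entries. Then $P$ has strictly positive entries too. Close all side edges of a strip of $2k$ triangles with $w$, orienting them in the same direction. The triangles act on the rungs alternately as $P$ and $P^*$, so (i) gives $\langle u,(P^*P)^ku\rangle\le\tau^{2k}$. As $k\to\infty$, the Perron--Frobenius theorem yields $\|P\|\le\tau$.

Lemma~3 now gives, for patches of the hyperbolic lattices,
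\begin{equation}
\tZ(G)\le\tau_a^{N_p}\ \ {\rm on}\ (3,q),\qquad \tZ(G)\le\tau_b^{N}\ \ {\rm on}\ (p,3).
\label{key3}
\end{equation}

\section{Results}

\subsection{Free energy versus lattice geometry}

It remains to count polygons. Every set of $N$ sites of a hyperbolic $(p,q)$ lattice has at least $\iota N$ bonds leaving it, where~\cite{HJL}
\begin{equation}
\iota=(q-2)\sqrt{1-\frac4{(p-2)(q-2)}} .
\end{equation}
Thus $2N_b\le(q-\iota)N$ for every patch, which means that
\begin{equation}
N_p\le\rho_{p,q}N+1 .
\label{count}
\end{equation}
Equation~\eqref{rho} can be rewritten as
\begin{equation}
\rho_{p,q}=\frac{1+\lambda^{-1}}{p-2},\qquad \lambda+\lambda^{-1}=(p-2)(q-2)-2,
\label{lam}
\end{equation}
with $\lambda>1$. For $p,q\ge4$ we have $\lambda\ge2+\sqrt3$, so $\rho_{p,q}\le(3-\sqrt3)/2$. Likewise $\rho_{3,q}\le(5-\sqrt5)/2<2$ and $\rho_{p,3}\le(5-\sqrt5)/10<1/2$.

The concentric patches of Ref.~\cite{Serina} attain the ratio $\rho_{p,q}$. By the recurrence given there, their site numbers $N^{[k]}$ grow as $\lambda^k$ and obey $(p-2)N_p^{[k]}=N^{[k]}+N^{[k-1]}-2$. Hence $N_p/N\to\rho_{p,q}$.

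\medskip
\noindent{\bf Theorem 1.} \emph{Let $G$ be a patch of a nonpositively curved lattice. Suppose that the model is ferromagnetic or that all polygons are quadrilaterals. Then at every $T>0$,}
\begin{equation}
\F(G)-\F_{(4,4)}\ge\Big(1-\frac{N_p}N\Big)\Delta\ge\frac{N_\partial}{2N}\,\Delta>0 .
\label{thm1}
\end{equation}
\emph{On the hyperbolic $(p,q)$ lattices with $p,q\ge4$, Eq.~\eqref{main} holds under the same assumption.}

\smallskip
\noindent\emph{Proof.} Equation~\eqref{key} gives $\Z\le z^{N-1}(z\kappa)^{N_p}$. Since $z>1$, we get $\F(G)\ge\F_0-(N_p/N)\Delta$, which is the first inequality. The second follows from $4N_p\le2N_b-N_\partial$. Equation~\eqref{main} follows from the first inequality and Eq.~\eqref{count}. $\square$

\medskip
This proves the conjecture of Ref.~\cite{Serina} for all the models studied there, with no restriction on $M$, $T$, or the shape of the patches. The constant $1-\rho_{p,q}$ cannot be improved. As $T\to0$, the Potts and clock models have $\F_{(4,4)}\to-2$ and $\Delta\to1$, while $\F_{(p,q)}\to-1-\rho_{p,q}$ on the concentric patches.

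Some hypothesis on the model is necessary. Take $\sigma_i\in\{0,1\}$ and
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}(\sigma_i+\sigma_j)+5\sum_i\sigma_i .
\end{equation}
On the square lattice its ground-state energy is zero. On a concentric patch with $q\ge6$, each inner site contributes $5-q<0$, and these sites form a finite fraction of the patch. So the conjecture fails for this model at low temperature.

\medskip
\noindent{\bf Theorem 2.} \emph{For the Potts and clock models, with any $M\ge2$ and $T>0$, and for $p,q\ge7$,}
\begin{equation}
\begin{split}
\F_{(3,q)}-\F_{(3,6)}&\ge\big(1-\tfrac12\rho_{3,q}\big)\big(\F_0-\F_{(3,6)}\big)>0,\\
\F_{(p,3)}-\F_{(6,3)}&\ge\big(\tfrac12-\rho_{p,3}\big)\,T\ln z>0 .
\end{split}
\end{equation}
\emph{The triangular lattice is the unique minimizer of the free energy per site among all flat and hyperbolic regular lattices.}

\smallskip
\noindent\emph{Proof.} The chain, honeycomb, square, and triangular lattices are obtained from one another by successively adding bonds. This does not decrease $\tZ$, and each bond contributes a factor $z>1$ to $\Z$. Hence $\F_{(3,6)}<\F_{(4,4)}<\F_{(6,3)}<\F_0$.

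Equation~\eqref{key3} gives $\Z\le z^{N-1}(z\tau_a)^{N_p}$ on $(3,q)$ and $\Z\le z^{N+N_p-1}\tau_b^N$ on $(p,3)$. The two bounds follow from Eqs.~\eqref{flat} and \eqref{count}. The last claim follows from these bounds, the ordering above, and Theorem~1. $\square$

\subsection{Quantum models and external fields}

For $q=4$ no symmetry of the spins is needed. On a finite set $A$ of sites, consider
\begin{equation}
\hat{\cal H}_A=-\sum_{\langle ij\rangle\subset A}\sum_{\alpha=1}^rB_i^\alpha B_j^\alpha+\sum_{i\in A}h_i .
\label{quant}
\end{equation}
Here $h$ is a real symmetric matrix, and each $B^\alpha$ is real and either symmetric or antisymmetric. This class contains the Potts and clock models in any uniform field, the transverse-field Ising model, and the XY model. The choice $B^\alpha=\sigma^x,i\sigma^y,\sigma^z$ gives the Heisenberg model of Ref.~\cite{DG}, up to a spin rotation. For even $p$ it is equivalent to the antiferromagnet.

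\medskip
\noindent{\bf Theorem 3.} \emph{For every finite set $A$ of sites of a $(p,4)$ lattice with $p\ge4$, the free energy per site of $\hat{\cal H}_A$ is at least that of the same model on the infinite square lattice. The same holds for the ground-state energy per site.}

\smallskip
\noindent\emph{Proof.} Expand $\Tr e^{-\hat{\cal H}_A/T}$ in the Dyson series of the bond terms, as in Ref.~\cite{AN}. Each bond then carries a finite set $\omega\subset[0,1/T]\times\{1,\dots,r\}$. These sets are integrated with Lebesgue measure on the ordered times, and the empty set has weight one.

The trace factorizes over the sites. The factor $\W(\omega_1,\dots,\omega_4)$ of a site is the trace of the time-ordered product of the matrices $B^\alpha$ on its four bonds, with $e^{-sh}$ inserted in each time interval of length $s$. It is real and symmetric in its arguments. It grows at most exponentially with the number of insertions, so it is square integrable. With $u$ the indicator of the empty set, the partition function equals $\Xi(A)$ on the dual $(4,p)$ lattice.

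Now set $\kappa=e^{-\F_{(4,4)}/T}$ for this model. The ladder $\Lad_n$ is symmetric, and a rectangle of $n\times m$ sites has $\Z_{n\times m}=\langle u^{\otimes n},\Lad_n^mu^{\otimes n}\rangle$. Doubling as in Eq.~\eqref{double} gives $\Z_{n\times m}\le\kappa^{nm}$. The trace of $\Lad_n^{2m}$ describes the same system closed into a cylinder by $n$ extra bonds. With $J=\|\sum_\alpha B^\alpha\otimes B^\alpha\|$ we get
\begin{equation}
\|\Lad_n\|^{2m}\le\Tr\Lad_n^{2m}\le e^{nJ/T}\kappa^{2mn}.
\end{equation}
Letting $m\to\infty$ gives $\|\Lad_n\|\le\kappa^n$, and Lemma~2 yields $\Xi(A)\le\kappa^{|A|}$.

For spins of dimension $M$, the free and ground-state energies per site differ by at most $T\ln M$. The second claim therefore follows as $T\to0$. $\square$

\subsection{Relation between energy and curvature}

We return to the classical models and let $p$ grow at fixed $T$ and $q\ge4$. In any finite set of polygons, some polygon shares edges with at most five others, because the adjacency graph is planar and simple. That polygon has at least $p-5$ unshared edges.

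Let $c=\min K\in(0,1)$. Then $K$ is a mixture that contains the uniform density with weight $c$. If any one of the unshared bond variables is uniform, so is the product around the polygon. Integrating them out therefore replaces the $\delta$ function of the polygon by a factor between $1-\varepsilon$ and $1+\varepsilon$, where $\varepsilon=(1-c)^{p-6}\max K$. Repeating this for all polygons gives $\ln\tZ=N_p\,O(\varepsilon)$. On the concentric patches we obtain
\begin{equation}
\F_{(p,q)}=\F_0-\rho_{p,q}\,T\ln z+O\big((1-c)^p\big).
\label{asym}
\end{equation}
In particular $\F_{(\infty,q)}=\F_0$.

Reference~\cite{Serina} defines the radius of curvature of the dual lattice by
\begin{equation}
{\cal R}_{(q,p)}^{-1}=-2\,{\rm arccosh}\,\frac{\cos(\pi/q)}{\sin(\pi/p)} .
\end{equation}
As $p\to\infty$, its derivative with respect to $p$ is asymptotic to $-2/p$, and $\rho_{p,q}\sim1/p$ by Eq.~\eqref{lam}. Thus
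\begin{equation}
\F_{(p,q)}-\F_{(\infty,q)}\sim\frac{T\ln z}{2}\,\frac{\partial}{\partial p}{\cal R}_{(q,p)}^{-1}.
\end{equation}
This proportionality was observed at low temperature in Ref.~\cite{Serina}, and we see that it holds at every temperature. For the Potts and clock models $T\ln z\to1$ as $T\to0$, in agreement with the fit $1/(2-p)$ reported there.

\section{Concluding remarks}

On a lattice of nonpositive curvature, each polygon of a ferromagnet contributes at most the factor $z\kappa$ that it contributes on the square lattice. A hyperbolic patch also has fewer polygons per site. These two facts prove that the square lattice minimizes the free energy for $p,q\ge4$, with a gap of at least $\frac12(\sqrt3-1)\Delta$. For the Potts and clock models, the triangular and honeycomb lattices play the same role in their own families.

Several cases remain open. Theorem~1 does not cover antiferromagnets on lattices with $p\ge5$, because Lemma~1 then uses ${\cal K}\ge0$. Theorem~2 is proved only for the Potts and clock models. Theorem~3 is restricted to $q=4$ and gives no explicit gap. All our results concern the total free energy with free boundary. We make no claim about the bulk free energy or the transition temperatures that were also studied in Ref.~\cite{Serina}.

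\end{document}
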